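\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
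\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\PD}{\mathrm{PD}^{\Sp}}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A Littlewood--Richardson rule for symplectic orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orbits of $\Sp_{2n}$ on the flag variety are indexed by perfect matchings.
We decompose the sections of every dominant line bundle on every orbit closure into irreducible representations.
The multiplicities count lattice points on faces of an explicit polytope, and these faces are indexed by symplectic pipe dreams.
As a consequence, one toric degeneration of the flag variety carries all orbit closures to reduced unions of toric faces.
The proof constructs a Kazhdan--Lusztig basis of the polynomial functions on skew-symmetric matrices and shows that it is compatible with every skew-symmetric matrix Schubert variety.
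We also classify the intersections of orbit closures by a family of alternating sign matrices, and extend the rule to them.
\end{abstract}

\maketitle

\section{Introduction}

Pipe dreams describe more than the class of a Schubert variety.
Kogan and Miller~\cite{KM} showed that they index the faces of the Gelfand--Tsetlin polytope into which the variety degenerates, so they also describe its homogeneous coordinate ring; see also~\cite{KST}.
Similar faces of hive polytopes refine the Littlewood--Richardson rule~\cite{KRV}.

For the orbit closures $Y_\tau$ of $\Sp_{2n}$ in the flag variety, the classes are now well understood.
Their representatives were introduced by Wyser and Yong~\cite{WY}.
They have pipe dream formulas~\cite{HMP}, explained by Gr\"obner geometry in~\cite{MP}, and Hamaker and Weigandt~\cite{HW} recently gave formulas in terms of bumpless pipe dreams and alternating sign matrices.
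See~\cite{MMY} for the orthogonal group.

In this paper, we study the coordinate rings.
The space $H^0(Y_\tau,L_\lambda)$ is a representation of $\Sp_{2n}$, and localization expresses its multiplicities only as alternating sums.
For the closed orbit it is irreducible, by the Borel--Weil theorem.
For the open orbit, decomposing it is the branching problem from $\GL_{2n}$ to $\Sp_{2n}$, which has tableau solutions~\cite{Sun,Kwon} and a solution in terms of hives~\cite{KT}.
We give a positive rule for all orbits.

Put $N=2n$.
Let $\lambda$ and $\mu$ be partitions with at most $N$ and $n$ parts, both padded with zeros to length $N$.
Define $\cQ(\lambda,\mu)$ to be the polytope of symmetric $N\times N$ matrices $m$ with nonnegative real entries such that
\begin{align}
m_{ij}&=0 &&\text{if $i=j$ or $i+j>N+1$,}\tag{Q1}\label{Q1}\\
\sum_{j} m_{ij}&=\lambda_i-\mu_i &&\text{for all $i$,}\tag{Q2}\label{Q2}\\
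m_{i+1,k}+\sum_{l>k}(m_{i+1,l}-m_{il})&\le \mu_i-\mu_{i+1} &&\text{for $i<N$ and $k\notin\{i,i+1\}$.}\tag{Q3}\label{Q3}
\end{align}
A reduced symplectic pipe dream $P$ is a set of matrix positions, so it defines the face on which $m_{ij}=0$ for all $(i,j)\in P$.
Let $\cQ_\tau(\lambda,\mu)$ be the union of these faces over the reduced symplectic pipe dreams of $\tau$.
Our first main result is:

\begin{theorem*}[Theorem~\ref{t:LR}]
For every perfect matching $\tau$ of $[2n]$, the multiplicity of the irreducible $\Sp_{2n}$-module $V_\mu$ in $H^0(Y_\tau,L_\lambda)$ is the number of lattice points in $\cQ_\tau(\lambda,\mu)$.
\end{theorem*}

\begin{example}
Let $n=2$ and $\lambda=(3,2,1,0)$.
Then $m_{14}=0$ and $m_{13}+m_{23}=1$, and \eqref{Q3} reduces to $m_{23}\le\mu_1-\mu_2$ and $m_{13}\le\mu_2$.
As $\mu$ varies, there are four lattice points:
\[
\begin{array}{c|cccc}
(m_{12},m_{13},m_{23}) & (0,0,1)&(0,1,0)&(1,0,1)&(1,1,0)\\ \hline
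\mu & (3,1)&(2,2)&(2,0)&(1,1)\\
\dim V_\mu & 35&14&10&5
\end{array}
\]
The matchings $(1,2)(3,4)$, $(1,3)(2,4)$ and $(1,4)(2,3)$ each have one pipe dream, namely $\varnothing$, $\{(2,1)\}$ and $\{(2,1),(3,1)\}$.
These select all four columns, the first two columns, and the first column.
The spaces of sections therefore have dimensions $64$, $49$ and $35$.
\end{example}

The rule comes from a basis that behaves well under multiplication.
This gives our second main result, a symplectic version of the theorem of Kogan and Miller.

\begin{theorem*}[Theorem~\ref{t:toric}]
The flag variety degenerates to a toric variety in such a way that every $Y_\tau$ degenerates to a reduced union of toric subvarieties, with one component for each reduced symplectic pipe dream of $\tau$.
\end{theorem*}

Lascoux and Sch\"utzenberger~\cite{LS} identified the intersections of Schubert varieties, that is, the MacNeille completion of Bruhat order, with alternating sign matrices (ASMs).
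Our last result is the corresponding statement for matchings.

\begin{theorem*}[Theorem~\ref{t:asm}]
Intersections of $\Sp_{2n}$-orbit closures are in bijection with the symmetric $2n\times 2n$ ASMs that have zero diagonal and in which every contiguous principal submatrix has nonnegative sum.
\end{theorem*}

To prove the first two theorems, we build a basis of the polynomial functions on skew-symmetric matrices from a Hecke algebra module on matchings.
We call its elements \emph{Pfaffinants}, following Lam and Pylyavskyy~\cite{LP}, who studied a Temperley--Lieb family.
The construction parallels that of Kazhdan--Lusztig immanants~\cite{Du,RS}.
We expect that it agrees with a dual canonical basis in the sense of~\cite{BW,BS}, but we do not use this.
An argument of Kashiwara~\cite{Kas93} shows that the ideal of each skew-symmetric matrix Schubert variety is spanned by Pfaffinants, and the initial ideals of Marberg and Pawlowski~\cite{MP} tell us which ones.
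Classical invariant theory then identifies the multiplicity spaces with spaces of functions on $3n\times 3n$ skew-symmetric matrices.

\begin{remark}
All of our results concern the symplectic group.
We prove nothing about orthogonal orbit closures or about the structure constants of isotropic flag varieties; see Section~\ref{s:final}.
\end{remark}

\subsection*{Organization}
Section~\ref{s:background} reviews matchings, orbits and pipe dreams.
We construct Pfaffinants in Section~\ref{s:pfaffinants}.
The Littlewood--Richardson rule is proved in Section~\ref{s:LR}, and the toric degeneration is built in Section~\ref{s:toric}.
Section~\ref{s:asm} treats intersections, and Section~\ref{s:final} lists some questions.

\section{Matchings and orbit closures}\label{s:background}

We work over $\C$.
For $d$ even, let $\cF_d$ be the set of perfect matchings of $[d]=\{1,\dots,d\}$, viewed as fixed-point-free involutions.
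For a partial matching $\pi$, let $r_\pi(i,j)$ be the number of matched $a\le i$ with $\pi(a)\le j$.
In \newword{Bruhat order} on $\cF_d$, we have $\tau\le\sigma$ when $r_\tau\ge r_\sigma$ pointwise.
This order is graded by a function $\ell$.
Its minimum is $\Theta=(1,2)(3,4)\cdots$, with $\ell(\Theta)=0$, and its maximum is the reversal $w_0$.
Write $s_p=(p,p+1)$.
If $\tau(p)<\tau(p+1)$, then $\ell(s_p\tau s_p)=\ell(\tau)+1$.

Let $V=\C^N$ carry a symplectic form $\omega$, let $K=\Sp(V)$, and let $\Fl$ be the variety of complete flags in $V$.
The $K$-orbit closures in $\Fl$ are
\[
Y_\tau=\{V_\bullet : \rank \omega|_{V_i\times V_j}\le r_\tau(i,j)\text{ for all }i,j\},\qquad \tau\in\cF_N.
\]

Lower triangular matrices $b\in\GL_r$ act on skew-symmetric $r\times r$ matrices by $x\mapsto bxb^T$.
The orbits are indexed by partial matchings $\pi$ of $[r]$: on the orbit of $\pi$, the northwest $i\times j$ submatrix has rank $r_\pi(i,j)$.
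Its closure $X_\pi$ is a \newword{skew-symmetric matrix Schubert variety}.
Let $S=\C[x_{ab}:r\ge a>b\ge1]$ be the coordinate ring of the matrix space, with $x_{ba}=-x_{ab}$ and $x_{aa}=0$.
Let $e_i$ be the derivation of $S$ that replaces an index $i+1$ by $i$, and let $f_i$ be the one that replaces $i$ by $i+1$.
Each ideal $I(X_\pi)$ is stable under the $e_i$.

We use two standard facts for $r$ even; see~\cite{RiSp,WY}.
First, $X_{w_0}$ is the linear space defined by $x_{ab}=0$ for $a+b\le r$.
Second, if $\tau\in\cF_r$ and $\tau(i)<\tau(i+1)$, then $X_\tau$ is the closure of the set swept out from $X_{s_i\tau s_i}$ by the $i$th minimal parabolic subgroup.
Equivalently,
\begin{equation}\label{eq:sweep}
I(X_\tau)=\{g\in S : f_i^{\,k}g\in I(X_{s_i\tau s_i})\text{ for all }k\ge0\}.
\end{equation}

Let $P$ be a finite set of positions $(i,j)$ with $i>j$.
Read its rows from top to bottom, each from right to left, and record $i+j-1$ for each position.
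This gives a word $a_1\cdots a_t$.
We call $P$ a \newword{reduced symplectic pipe dream} for $\tau\in\cF_N$ if $t=\ell(\tau)$, all letters are less than $N$, and $\tau=s_{a_t}\cdots s_{a_1}\Theta s_{a_1}\cdots s_{a_t}$.
Write $\PD(\tau)$ for the set of these.
Note that their positions satisfy $i+j\le N$.

A \newword{graph} on $[r]$ is a symmetric matrix $m$ of nonnegative integers with zero diagonal.
Its \newword{edges} are the pairs $\{a,b\}$ with $m_{ab}>0$, and its \newword{degrees} are its row sums.
Put $x^m=\prod_{a>b}x_{ab}^{m_{ab}}$.
Let $\rho_m(i,j)$ be the largest $t$ for which there are $i\ge a_1>\dots>a_t$ and $b_1<\dots<b_t\le j$ with all $m_{a_sb_s}>0$.

List the variables $x_{ab}$, $a>b$, in lexicographic order.
We use the \newword{reverse lexicographic} term order: of two monomials of equal degree, the smaller has the larger exponent at the first variable where they differ.

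\begin{theorem}[{Marberg--Pawlowski~\cite[\S4]{MP}}]\label{t:MP}
For a partial matching $\pi$ of $[r]$, we have $x^m\notin\init I(X_\pi)$ if and only if $\rho_m\le r_\pi$ pointwise.
If $\pi$ is perfect, this holds if and only if $m$ vanishes on some $P\in\PD(\pi)$.
\end{theorem}

Let $c_m(a,b)=\sum_{k\le a,\,l\le b}m_{kl}$.
Write $m'\preceq m$ if the two graphs have the same degrees and $c_{m'}\ge c_m$ pointwise.
If $x_{ab}$ is the first variable at which $x^{m'}$ and $x^m$ differ, then $c_{m'}(a,b)-c_m(a,b)=m'_{ab}-m_{ab}$.
Hence
\begin{equation}\label{eq:refine}
m'\prec m\quad\Longrightarrow\quad x^{m'}<x^m.
\end{equation}

\section{Pfaffinants}\label{s:pfaffinants}

A graph $m$ is \newword{$i$-highest} if
\begin{equation}\label{eq:highest}
m_{i+1,k}\le\sum_{l>k}(m_{il}-m_{i+1,l})\qquad\text{for all }k\notin\{i,i+1\},
\end{equation}
and it is \newword{$i$-lowest} if
\begin{equation}\label{eq:lowest}
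m_{ik}\le\sum_{l<k}(m_{i+1,l}-m_{il})\qquad\text{for all }k\notin\{i,i+1\}.
\end{equation}
In these sums, the terms $l=i$ and $l=i+1$ are either both absent or cancel each other.
This section proves the following.

\begin{theorem}\label{t:basis}
There is a basis $\{\Pf_m\}$ of $S$, indexed by the graphs on $[r]$, with these properties.
\begin{enumerate}
\item $\Pf_m\in x^m+\sum_{m'\prec m}\Z\, x^{m'}$.
\item The kernel of $e_i$ is spanned by the $\Pf_m$ with $m$ $i$-highest, and the kernel of $f_i$ is spanned by the $\Pf_m$ with $m$ $i$-lowest.
\item For each partial matching $\pi$, the ideal $I(X_\pi)$ is spanned by the $\Pf_m$ with $\rho_m\not\le r_\pi$.
\end{enumerate}
\end{theorem}

\subsection{Based modules}
Let $\cA=\Z[v,v^{-1}]$ and $[k]_v=(v^k-v^{-k})/(v-v^{-1})$.
An additive map is \newword{semilinear} if it intertwines $v$ and $v^{-1}$.
Let $W$ be a finite-dimensional integrable $U_v(\mathfrak{sl}_2)$-module over $\Q(v)$, with a basis $\cB$ of weight vectors.
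As in~\cite[Ch.~27]{Lus}, we call $W$ a \newword{based module} if:
\begin{itemize}
\item $\cA\cB$ is stable under the divided powers $E^{(k)}$ and $F^{(k)}$;
\item the semilinear involution fixing $\cB$ commutes with $E$ and $F$;
\item $\cB$ gives a crystal base at $v=0$ in the sense of~\cite{Kas91}, with operators $\tilde e$ and $\tilde f$.
\end{itemize}
A subspace $Z$ is \newword{based} if it is spanned by a subset of $\cB$.
In that case, $Z^1$ denotes its specialization at $v=1$, with scalars extended to $\C$.
The next lemma is essentially due to Kashiwara~\cite{Kas93}.

\begin{lemma}\label{l:based}
Let $W$ be a based module.
\begin{enumerate}
\item If $Z$ is based and $FZ\subseteq Z$, then $\sum_kE^kZ$ is based and specializes to $\sum_kE^kZ^1$.
\item The space $FW^1$ is spanned by the $b\in\cB$ with $\tilde eb\ne0$, and $EW^1$ is spanned by those with $\tilde fb\neq0$.
\end{enumerate}
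\end{lemma}

\begin{proof}
For (1), assume $Z\ne0$ and choose $b\in\cB\cap Z$ of lowest weight.
Then $Fb=0$, so $E^{(k)}b=\tilde e^kb$.
Each nonzero vector of this form lies in $\cA\cB$, is fixed by the involution, and is congruent modulo $v$ to an element of $\cB$.
It therefore equals that element.
Thus $b$ generates a based simple submodule $W_0\subseteq\sum_kE^kZ$, and $W_0^1\subseteq\sum_kE^kZ^1$.
The quotient $W/W_0$ is a based module, in which the image of $Z$ is based and $F$-stable.
The claim follows by induction on $\dim W$.

Running this argument with $Z=W$ removes the crystal strings in order of decreasing length.
So, for each $w\ge0$, the strings of highest weight greater than $w$ span the sum of the simple submodules of highest weight greater than $w$.
At $v=1$, the weight $w$ part of this sum is the weight $w$ part of $FW^1$.
In negative weights, $F$ is surjective and $\tilde e$ kills no basis element.
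This proves the first claim in (2), and the second is symmetric.
\end{proof}

\subsection{A Hecke module on matchings}
Let $d$ be even.
Let $H_1,\dots,H_{d-1}$ be the generators of the Hecke algebra of $S_d$ over $\cA$, with $(H_p-v^{-1})(H_p+v)=0$ and bar involution $\overline{H_p}=H_p+v-v^{-1}$.

\begin{proposition}\label{p:hecke}
The free $\cA$-module $\cM$ with basis $\{M_\sigma:\sigma\in\cF_d\}$ is a Hecke module under
\[
H_pM_\sigma=\begin{cases}
-vM_\sigma&\text{if }\sigma(p)=p+1,\\
M_{s_p\sigma s_p}&\text{if }\ell(s_p\sigma s_p)<\ell(\sigma),\\
M_{s_p\sigma s_p}+(v^{-1}-v)M_\sigma&\text{if }\ell(s_p\sigma s_p)>\ell(\sigma).
\end{cases}
\]
It has a compatible semilinear involution with $\overline{M_\sigma}\in M_\sigma+\sum_{\sigma'>\sigma}\cA M_{\sigma'}$.
\end{proposition}

\begin{proof}
With $v^{-1}$ in place of $-v$ in the first line, this is the module of Lusztig and Vogan~\cite{LV} for $(\GL_d,\Sp_d)$, together with its duality.
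Apply the automorphism $v\mapsto-v^{-1}$ of $\cA$ to all structure constants.
It fixes $v-v^{-1}$ and commutes with $v\mapsto v^{-1}$, so all the relations persist.
\end{proof}

Give $\cM$ the symmetric bilinear form for which the $M_\sigma$ are orthonormal.
Each $H_p$ is self-adjoint.

A weak composition $\alpha=(\alpha_1,\dots,\alpha_r)$ of $d$ cuts $[d]$ into consecutive \newword{blocks} $I_1,\dots,I_r$.
The \newword{block matrix} of $\sigma\in\cF_d$ has entries $|\{p\in I_a:\sigma(p)\in I_b\}|$.
It determines the orbit of $\sigma$ under conjugation by the Young subgroup $S_\alpha$.
For a graph $m$ with degrees $\alpha$, let $\cO(m)$ be the orbit with block matrix $m$, and let $\ell(m)$ be the least value of $\ell$ on it.
Set
\[
\cM^\alpha=\{y\in\cM:H_py=v^{-1}y\text{ for all }s_p\in S_\alpha\},
\qquad
D_m=\sum_{\sigma\in\cO(m)}v^{\ell(\sigma)-\ell(m)}M_\sigma.
\]
The equation $H_py=v^{-1}y$ says that $y_{s_p\sigma s_p}=vy_\sigma$ when $\ell(s_p\sigma s_p)>\ell(\sigma)$, and that $y_\sigma=0$ when $\sigma(p)=p+1$.
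So $y\in\cM^\alpha$ vanishes on every orbit whose block matrix has a nonzero diagonal entry, and the $D_m$ form a basis of $\cM^\alpha$.

The involution preserves $\cM^\alpha$, because $H_p-v^{-1}$ is bar-invariant.
Since $c_m$ records the values of $r_\sigma$ at the ends of the blocks, Proposition~\ref{p:hecke} gives $\overline{D_m}\in D_m+\sum_{m'\succ m}\cA D_{m'}$.
By~\cite[Lem.~24.2.1]{Lus}, there are unique bar-invariant elements
\begin{equation}\label{eq:G}
G_m\in D_m+\sum_{m'\succ m}v\Z[v]\,D_{m'}.
\end{equation}
Let $\DD$ be the direct sum of the spaces $\Q(v)\otimes_\cA\cM^\alpha$ over all $d$ and $\alpha$.
Both $\{D_m\}$ and $\{G_m\}$ are bases of $\DD$ indexed by the graphs on $[r]$.

\subsection{Raising and lowering operators}
For an interval $J\subseteq[d]$, put $C_J=\sum_{w\in S_J}v^{\binom{|J|}{2}-\inv(w)}H_w$.
This element is bar-invariant and self-adjoint, and $H_pC_J=v^{-1}C_J$ for $s_p\in S_J$.
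It acts by $[\,|J|\,]_v!$ on vectors on which these $H_p$ act by $v^{-1}$.

Let $y\in\cM^\alpha$.
Move the last element of $I_i$ into $I_{i+1}$, call the enlarged block $J$, and set $F_iy=C_Jy/[\alpha_{i+1}]_v!$.
We regard this as an element of the summand of $\DD$ for the new composition.
Likewise, move the first element of $I_{i+1}$ into $I_i$, call the enlarged block $J$, and set $E_iy=C_Jy/[\alpha_i]_v!$.
If there is no element to move, the result is $0$.

These operators commute with the bar involution, and
\begin{equation}\label{eq:commute}
E_iF_j=F_jE_i\qquad\text{for }i\ne j.
\end{equation}
Indeed, if $j=i-1$, then both operators enlarge $I_i$, and both products are $C_J/[\alpha_i]_v!$ for the twice enlarged block $J$, or both vanish.
Otherwise, either both products vanish or they involve the same two disjoint intervals.
The next formulas are analogous to those of~\cite{BLM}.

\begin{lemma}\label{l:action}
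Let $m^{\downarrow k}$ be obtained from $m$ by replacing one copy of the edge $\{i,k\}$ by $\{i+1,k\}$, and let $m^{\uparrow k}$ be obtained by the reverse replacement.
Then
\begin{align*}
F_iD_m&=\sum_k\,[m_{i+1,k}+1]_v\;v^{\sum_{l>k}(m_{il}-m_{i+1,l})}\,D_{m^{\downarrow k}},\\
E_iD_m&=\sum_k\,[m_{ik}+1]_v\;v^{\sum_{l<k}(m_{i+1,l}-m_{il})}\,D_{m^{\uparrow k}},
\end{align*}
where the sums run over those $k\notin\{i,i+1\}$ for which the replacement is possible.
\end{lemma}

\begin{proof}
Let $m$ have degrees $\alpha$, and let $p$ be the last element of $I_i$.
Let $\alpha'$ be the composition obtained by moving $p$ to the next block, and let $m'$ be a graph with degrees $\alpha'$.
The bases $\{D_m\}$ of $\cM^\alpha$ and $\cM^{\alpha'}$ are orthogonal.
Since $C_J$ is self-adjoint, the coefficients of $D_{m'}$ in $F_iD_m$ and of $D_m$ in $E_iD_{m'}$ are
\begin{equation}\label{eq:coeffs}
[\alpha'_{i+1}]_v\frac{\langle D_m,D_{m'}\rangle}{\langle D_{m'},D_{m'}\rangle}
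\qquad\text{and}\qquad
[\alpha_i]_v\frac{\langle D_m,D_{m'}\rangle}{\langle D_m,D_m\rangle}.
\end{equation}
These vanish unless $\cO(m)$ meets $\cO(m')$, that is, unless $m'=m^{\downarrow k}$ for some $k\notin\{i,i+1\}$.
In that case, the intersection consists of the $\sigma$ in either orbit with $\sigma(p)\in I_k$.

Write $\Sigma(\mathcal{X})=\sum_{\sigma\in \mathcal{X}}v^{2\ell(\sigma)}$, and put $a=\sum_{l<k}m_{i+1,l}$ and $b=\sum_{l>k}m_{il}$.
When the positions of one block are permuted, $\ell$ changes by the change in the number of inversions among their partners.
In $\cO(m')$, the element $p$ is first in its block.
Its partner lies in $I_k$ exactly when that partner has rank $a+1,\dots,a+m'_{i+1,k}$ among the partners of the block.
Therefore
\[
\frac{\Sigma(\cO(m)\cap\cO(m'))}{\Sigma(\cO(m'))}=v^{2a+m'_{i+1,k}-\alpha'_{i+1}}\,\frac{[m'_{i+1,k}]_v}{[\alpha'_{i+1}]_v}.
\]
In $\cO(m)$, the element $p$ is last in its block, and the same argument gives
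\[
\frac{\Sigma(\cO(m)\cap\cO(m'))}{\Sigma(\cO(m))}=v^{2b+m_{ik}-\alpha_i}\,\frac{[m_{ik}]_v}{[\alpha_i]_v}.
\]
Comparing the lowest powers of $v$ shows that $\ell(m')+a=\ell(m)+b$.
The two coefficients in \eqref{eq:coeffs} are thus
\[
[m'_{i+1,k}]_v\,v^{a+b+m'_{i+1,k}-\alpha'_{i+1}}
\qquad\text{and}\qquad
[m_{ik}]_v\,v^{a+b+m_{ik}-\alpha_i}.
\]
Their exponents are $b-\sum_{l>k}m_{i+1,l}$ and $a-\sum_{l<k}m_{il}$, as claimed.
\end{proof}

\begin{corollary}\label{c:based}
For each $i$ and $d$, the operators $E_i,F_i$ and the basis $\{G_m\}$ make the part of $\DD$ with $|\alpha|=d$ a based module.
The crystal operator $\tilde e$ kills $G_m$ exactly when $m$ is $i$-highest, and $\tilde f$ kills $G_m$ exactly when $m$ is $i$-lowest.
\end{corollary}

\begin{proof}
Fix $m_{i,i+1}$, the entries outside rows and columns $i$ and $i+1$, and the numbers $n_k=m_{ik}+m_{i+1,k}$ for $k\notin\{i,i+1\}$.
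Consider the tensor product, in decreasing order of $k$, of the simple modules with highest weight vectors $\eta_k$ of weight $n_k$.
Use the coproduct of~\cite{Kas91},
\[
E\mapsto E\otimes t^{-1}+1\otimes E,\qquad F\mapsto F\otimes1+t\otimes F,
\]
where $t$ acts by $v^w$ in weight $w$.
By Lemma~\ref{l:action}, the map $D_m\mapsto\bigotimes_kF^{(m_{i+1,k})}\eta_k$ identifies the span of the corresponding $D_m$ with this tensor product.
So the $D_m$ span an integral form and give a crystal base, and the tensor product rule yields \eqref{eq:highest} and \eqref{eq:lowest}.
By \eqref{eq:G}, the $G_m$ span the same integral form and give the same crystal base.
They are also bar-invariant.
\end{proof}

\subsection{The basis}
Identify $\DD^1$ with the graded dual of $S$ by declaring $\{D_m\}$ dual to $\{x^m\}$.
By Lemma~\ref{l:action}, $F_i$ becomes the transpose of $e_i$, and $E_i$ becomes the transpose of $f_i$.
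No signs appear, since each $k\notin\{i,i+1\}$ lies on the same side of both $i$ and $i+1$.
The \newword{Pfaffinants} $\Pf_m$ are the basis of $S$ dual to $\{G_m\}$.
They do not change when isolated vertices are appended to $m$.

\begin{proof}[Proof of Theorem~\ref{t:basis}]
Part (1) is dual to \eqref{eq:G}.
The kernel of $e_i$ is the annihilator of $F_i\DD^1$, and the kernel of $f_i$ is the annihilator of $E_i\DD^1$.
So (2) follows from Lemma~\ref{l:based}(2) and Corollary~\ref{c:based}.

For (3), first let $\tau\in\cF_r$.
We show by descending induction on $\ell(\tau)$ that there is a based subspace $Z_\tau\subseteq\DD$, stable under every $F_j$, such that $Z_\tau^1$ is the annihilator of $I(X_\tau)$.
For $\tau=w_0$, take the span of the $D_m$ with $c_m(a,r-a)=0$ for all $a$.
This set of graphs is closed upward under $\preceq$, so the span is based.
It is stable under the $F_j$ by Lemma~\ref{l:action}.

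If $\tau\ne w_0$, choose $i$ with $\tau(i)<\tau(i+1)$, and put $Z_\tau=\sum_kE_i^kZ_{s_i\tau s_i}$.
This is stable under $F_i$ by the $\mathfrak{sl}_2$ relation, and under the other $F_j$ by \eqref{eq:commute}.
By Lemma~\ref{l:based}(1) and \eqref{eq:sweep}, it is based and has the required specialization.
Hence $I(X_\tau)$ is spanned by Pfaffinants.

Now let $\pi$ be a partial matching of $[r]$.
Extend it to a perfect matching $\tau$ by joining its unmatched points to new points greater than $r$.
Taking the northwest $r\times r$ submatrix maps the orbit of $\tau$ onto the orbit of $\pi$.
So $I(X_\pi)=I(X_\tau)\cap S$, which is again spanned by Pfaffinants.
Finally, $\init\Pf_m=x^m$ by (1) and \eqref{eq:refine}.
Thus $\Pf_m\in I(X_\pi)$ exactly when $x^m\in\init I(X_\pi)$, and Theorem~\ref{t:MP} completes the proof.
\end{proof}

\section{The Littlewood--Richardson rule}\label{s:LR}

A basis $(g_1,\dots,g_N)$ of $V$ determines a flag.
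We identify $R_\lambda=H^0(\Fl,L_\lambda)$ with the space of polynomials on $V^N$ that have degree $\lambda_i$ in $g_i$ and are unchanged when a multiple of $g_i$ is added to $g_{i+1}$.
For a nonempty closed $K$-stable subset $Y\subseteq\Fl$, let $R_\lambda(Y)$ be the space of restrictions of these sections to $Y$.
Let $\cQ_Y(\lambda,\mu)$ be the union of the $\cQ_\tau(\lambda,\mu)$ with $Y_\tau\subseteq Y$.

The class of $Y_\tau$ is a sum of distinct Schubert classes~\cite{Br01}.
For any subvariety with this property, Brion~\cite[Thm.~1]{Br03} showed that the restriction map on sections of a globally generated line bundle is surjective.
Thus $R_\lambda(Y_\tau)=H^0(Y_\tau,L_\lambda)$.

\begin{theorem}\label{t:LR}
The multiplicity of $V_\mu$ in $R_\lambda(Y)$ is the number of lattice points in $\cQ_Y(\lambda,\mu)$.
In particular, its multiplicity in $H^0(Y_\tau,L_\lambda)$ is the number of lattice points in $\cQ_\tau(\lambda,\mu)$.
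\end{theorem}

\subsection{From graphs to lattice points}
In this section and the next, we take $r=3n$ and write $k^*=3n+1-k$ for $k\in[n]$.
A graph on $[3n]$ has \newword{type} $(\lambda,\mu)$ if each $i\le N$ has degree $\lambda_i$ and each $k^*$ has degree $\mu_k$.
It is \newword{extremal} if it is $i$-highest for $1\le i<N$ and $j$-lowest for $N<j<3n$.
Given a lattice point $m\in\cQ(\lambda,\mu)$, let $\widehat m$ be the graph on $[3n]$ obtained by adding $\mu_k$ copies of the edge $\{k,k^*\}$ for each $k$.

\begin{lemma}\label{l:graphs}
The map $m\mapsto\widehat m$ is a bijection from the lattice points of $\cQ(\lambda,\mu)$ to the extremal graphs $h$ of type $(\lambda,\mu)$ that have no edge between starred vertices and satisfy $\rho_h(3n,3n)\le N$.
\end{lemma}

\begin{proof}
Let $h$ be extremal of type $(\lambda,\mu)$, with no edge between starred vertices.
By \eqref{eq:highest},
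\begin{equation}\label{eq:climb}
\text{if $i<N$, $k\neq i$ and $h_{i+1,k}>0$, then $h_{il}>0$ for some $l>k$.}
\end{equation}
Suppose $h_{i,k^*}>0$.
Repeated use of \eqref{eq:climb} produces $i-1$ distinct vertices greater than $k^*$, so $i\le k$.
In the same way, \eqref{eq:lowest} produces $k-1$ distinct vertices less than $i$, so $k\le i$.
Hence the only edge at $k^*$ is $\{k,k^*\}$, with multiplicity $\mu_k$.

Now consider any graph whose edges at starred vertices have this form.
For such a graph, the conditions \eqref{eq:lowest} at indices $j>N$, and the conditions \eqref{eq:highest} with $i<N<k$, hold because $\mu$ is a partition.
The remaining conditions for being extremal are \eqref{Q3}, and the condition on the type is \eqref{Q2}.
So it remains to show that $\rho_h(3n,3n)\le N$ is equivalent to \eqref{Q1}.

Call edges $\{a_s,b_s\}$ \newword{nested} if $a_1<\dots<a_t<b_t<\dots<b_1$.
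In a chain counted by $\rho_h$, the entries on either side of the diagonal form a nested family.
Conversely, a nested family of $t$ edges gives a chain of length $2t$.
So $\rho_h(3n,3n)$ is twice the largest size of a nested family.
By \eqref{eq:climb}, an edge with smaller endpoint $a$ lies in a nested family of size $a$.
Therefore $\rho_h(3n,3n)\le 2n$ if and only if every edge has an endpoint in $[n]$.

This last property follows from \eqref{Q1}.
Conversely, assume that it holds, and let $\{a,b\}$ be an edge with $a\le n<b\le N$.
Then \eqref{eq:climb} gives edges from $b-1,b-2,\dots,n+1$ to an increasing sequence of vertices in $\{a+1,\dots,n\}$.
So $b-n-1\le n-a$, which is \eqref{Q1}.
\end{proof}

\subsection{Multiplicity spaces}
We use two facts from classical invariant theory; see~\cite{Howe}.
First, the $K$-invariants of any number of vectors are generated by their pairings under $\omega$.
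Second, let $\cH$ be the quotient of $\C[V^n]$ by the ideal generated by these pairings.
As a module for $K\times\GL_n$,
\[
\cH\cong\bigoplus_\mu V_\mu\otimes\mathbb{S}_\mu(\C^n),
\]
where $\mu$ runs over partitions with at most $n$ parts.

Name the $n$ vectors $g_{N+1},\dots,g_{3n}$.
Let $\cH_\mu\subseteq\cH$ consist of the elements that have degree $\mu_k$ in $g_{k^*}$ and are unchanged when a multiple of $g_{j+1}$ is added to $g_j$.
Then $\cH_\mu\cong V_\mu$.
Since $V_\mu$ is self-dual, the multiplicity we seek is the dimension of
\[
T_{\lambda\mu}(Y)=(R_\lambda(Y)\otimes\cH_\mu)^K.
\]
We evaluate elements of $S$ by setting $x_{ab}=\omega(g_a,g_b)$.
Theorem~\ref{t:LR} follows from the next statement.

\begin{proposition}\label{p:basis}
Let $m$ run over the lattice points of $\cQ(\lambda,\mu)$.
The elements $\Pf_{\widehat m}$ with $m\in\cQ_Y(\lambda,\mu)$ evaluate to a basis of $T_{\lambda\mu}(Y)$, and the others evaluate to $0$ there.
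\end{proposition}

\begin{proof}
Let $\widetilde Y\subseteq V^N$ be the closure of the set of bases whose flag lies in $Y$.
For $\tau\in\cF_N$, let $\widehat\tau$ be $\tau$ regarded as a partial matching of $[3n]$.
Let $(g_1,\dots,g_N)$ range over the bases with flag in the orbit of $\tau$, and let the other $g_j$ be arbitrary.
These other vectors are linear combinations of the basis, so the matrices $(\omega(g_a,g_b))$ fill out the orbit of $\widehat\tau$.
Since taking $K$-invariants is exact,
\[
(\C[\widetilde Y]\otimes\cH)^K=S/I_Y,\qquad\text{where}\quad I_Y=I^*+\bigcap_{Y_\tau\subseteq Y}I(X_{\widehat\tau})
\]
and $I^*$ is generated by the $x_{ab}$ with $a,b>N$.

Among graphs $h$ with fixed degrees, the total multiplicity of the edges between starred vertices is $c_h(N,N)/2$ plus a constant.
So Theorem~\ref{t:basis}(1) shows that $I^*$ is spanned by the $\Pf_h$ for which $h$ has such an edge.
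By Theorem~\ref{t:basis}(3), $I_Y$ is then spanned by Pfaffinants.
More precisely, $\Pf_h\notin I_Y$ if and only if
\begin{equation}\label{eq:survive}
\text{$h$ has no edge between starred vertices, and $\rho_h\le r_{\widehat\tau}$ for some $Y_\tau\subseteq Y$.}
\end{equation}

Let $T\subseteq S$ be the space of elements of multidegree $(\lambda_1,\dots,\lambda_N,\mu_n,\dots,\mu_1)$ that are killed by $e_i$ for $i<N$ and by $f_j$ for $j>N$.
By Theorem~\ref{t:basis}(2), it is spanned by the $\Pf_h$ with $h$ extremal of type $(\lambda,\mu)$.
The ideal $I_{\Fl}$ is stable under $\GL_N\times\GL_n$, and the same conditions cut out $T_{\lambda\mu}(\Fl)$ in $S/I_{\Fl}$.
By complete reducibility, $T$ maps onto $T_{\lambda\mu}(\Fl)$, which in turn maps onto $T_{\lambda\mu}(Y)\subseteq S/I_Y$.
Hence $T_{\lambda\mu}(Y)$ has a basis given by the extremal graphs of type $(\lambda,\mu)$ that satisfy \eqref{eq:survive}, and the other extremal graphs give $0$.

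Finally, $r_{\widehat\tau}(i,j)=r_\tau(\min(i,N),\min(j,N))$.
If $i\le N\le j$, this equals $i$, and the bound on $\rho_h(i,j)$ is automatic; the same holds with $i$ and $j$ exchanged.
So $\rho_h\le r_{\widehat\tau}$ means that $\rho_h(3n,3n)\le N$ and that $\rho_h\le r_\tau$ on $[N]\times[N]$.
Now apply Lemma~\ref{l:graphs} and the second part of Theorem~\ref{t:MP}.
\end{proof}

\section{Toric degenerations}\label{s:toric}

Fix an isotropic flag in $V$, and let $U\subseteq K$ be the unipotent radical of its stabilizer.
Put $R(Y)=\bigoplus_\lambda R_\lambda(Y)$.
Let $\Gamma$ be the set of triples $(\lambda,\mu,m)$ with $m$ a lattice point of $\cQ(\lambda,\mu)$.
This is the semigroup of lattice points in a rational polyhedral cone.
Let $\Gamma_Y$ be the subset on which $m\in\cQ_Y(\lambda,\mu)$.
As $\Gamma_Y$ is a union of faces, its complement spans a radical ideal of $\C[\Gamma]$.
Denote the quotient by $\C[\Gamma_Y]$.

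\begin{proposition}\label{p:algebra}
The algebra $R(\Fl)^U$ has a basis $\{b_\gamma:\gamma\in\Gamma\}$ such that $b_\gamma b_{\gamma'}$ equals $b_{\gamma+\gamma'}$ plus terms that are smaller in the term order.
For each $Y$, the kernel of $R(\Fl)^U\to R(Y)^U$ is spanned by the $b_\gamma$ with $\gamma\notin\Gamma_Y$.
Hence $R(Y)^U$ has associated graded algebra $\C[\Gamma_Y]$.
\end{proposition}

\begin{proof}
Specialize $g_{1^*},\dots,g_{n^*}$ to vectors adapted to the fixed isotropic flag.
This is a nonzero $U$-invariant functional on each $\cH_\mu$.
It therefore maps $T_{\lambda\mu}(Y)$ isomorphically onto the highest weight vectors of weight $\mu$ in $R_\lambda(Y)$.
We obtain an algebra isomorphism $\bigoplus_{\lambda,\mu} T_{\lambda\mu}(Y)\to R(Y)^U$.

Let $b_{(\lambda,\mu,m)}$ be the image of $\Pf_{\widehat m}$, and order $\Gamma$ by the monomials $x^{\widehat m}$.
Since $\init\Pf_h=x^h$, the product $\Pf_h\Pf_{h'}$ is $\Pf_{h+h'}$ plus Pfaffinants with smaller initial terms.
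For extremal $h$ and $h'$, only extremal graphs occur in this product, by Theorem~\ref{t:basis}(2).
The claims now follow from Proposition~\ref{p:basis} and its proof.
\end{proof}

To pass from $R(Y)^U$ to $R(Y)$, we follow Alexeev and Brion~\cite{AB}.
Fix a reduced word for the longest element of the Weyl group of $K$, and let $\mathrm{Str}(\mu)\subseteq\mathbb{R}^{n^2}$ be the corresponding string polytope.
Fix a strictly decreasing $\lambda$.
Allowing $\mu$ to be a real dominant weight, define
\[
\Delta(\lambda)=\{(\mu,m,s):m\in\cQ(\lambda,\mu),\ s\in\mathrm{Str}(\mu)\}.
\]
Let $\Delta_P(\lambda)$ be the face of this rational polytope on which $m$ vanishes on $P$.

\begin{theorem}\label{t:toric}
There is a sequence of flat degenerations from $\Fl$ to the toric variety of $\Delta(\lambda)$, under which each $Y_\tau$ degenerates to a reduced subscheme.
The irreducible components of this subscheme are the toric subvarieties of the faces $\Delta_P(\lambda)$ with $P\in\PD(\tau)$, and these faces are distinct.
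\end{theorem}

\begin{proof}
Popov's contraction~\cite{Pop} degenerates $R(Y)$, compatibly with restriction, to the algebra
\[
\bigoplus_\mu R(Y)^U_\mu\otimes V_\mu,
\]
where $\bigoplus_\mu V_\mu$ has the Cartan product.
By Caldero~\cite{Cal}, the latter algebra has a basis indexed by the lattice points $(\mu,s)$ with $s\in\mathrm{Str}(\mu)$, on which multiplication is addition up to triangular terms for a lexicographic order.
Tensor this basis with that of Proposition~\ref{p:algebra}, and keep the degrees that are multiples of $\lambda$.
The result is a basis with triangular multiplication, indexed by the lattice points in the cone over $\Delta(\lambda)$.
The ideal of $Y_\tau$ is spanned by the points outside the cones over the faces $\Delta_P(\lambda)$, $P\in\PD(\tau)$.

The semigroup and these finitely many ideals are finitely generated.
So the total order can be replaced by a single integer weight, as in~\cite[\S2]{AB}.
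The Rees algebra gives a flat degeneration to the semigroup algebra, and the ideal of $Y_\tau$ degenerates to the radical ideal of the union of faces.

It remains to see that the faces are distinct and have equal dimension.
By \eqref{Q2}, the entries $m_{ij}$ with $i>j$ and $i+j\le N$ determine $m$ and $\mu$, so we may use them as coordinates.
At the origin, $\mu_i=\lambda_i-\lambda_{N+1-i}$ and $m_{i,N+1-i}=\lambda_{N+1-i}$ for $i\le n$.
Here $\mu$ is regular, and these antidiagonal entries are positive, except possibly for the constant $m_{1N}=\lambda_N$.
The inequality \eqref{Q3} is identically $0\le0$ if $i>n$ and $k>N-i$.
In all other cases, it holds at the origin with slack at least $\lambda_i-\lambda_{i+1}>0$.
So the projection of $\Delta(\lambda)$ to these coordinates agrees with the nonnegative orthant near the origin, with fibers of dimension $n^2$.
Thus distinct sets $P$ give distinct faces, of codimension $|P|=\ell(\tau)$.
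\end{proof}

\section{Intersections and alternating sign matrices}\label{s:asm}

For an $N\times N$ matrix $A$, let $r_A(i,j)$ be the sum of its northwest $i\times j$ submatrix.
The matrix $A$ is an ASM exactly when all increments of $r_A$ along rows and columns are $0$ or $1$, and $r_A(i,N)=r_A(N,i)=i$.
Following~\cite{HW}, a symmetric ASM with zero diagonal is \newword{skew}.
For a symmetric ASM, this is equivalent to all $r_A(i,i)$ being even.
Call a skew ASM \newword{admissible} if
\begin{equation}\label{eq:admissible}
r_A(i,i)+r_A(j,j)\ge2r_A(i,j)\qquad\text{for all }i,j.
\end{equation}
For $j<i$, the difference of the two sides is the sum of the principal submatrix on $\{j+1,\dots,i\}$.
Let $Y_A$ be the set of flags with $\rank\omega|_{V_i\times V_j}\le r_A(i,j)$ for all $i,j$.

\begin{lemma}\label{l:attain}
If $A$ is admissible, then $r_A$ is the pointwise maximum of the $r_\sigma$ with $\sigma\in\cF_N$ and $r_\sigma\le r_A$.
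\end{lemma}

\begin{proof}
Fix $j\le i$, and cut the rows and columns of $A$ after $j$ and after $i$.
The $3\times3$ matrix of block sums is symmetric with even diagonal, and its row sums are the block sizes.
Its central entry is nonnegative by \eqref{eq:admissible}.
The other entries are nonnegative because an initial or final segment of a row or column of an ASM has sum $0$ or $1$.
So it is the block matrix of a matching.
Choose such a matching $\sigma$ with $\ell(\sigma)$ maximal.
Then $\sigma$ is decreasing on each block, and $r_\sigma=r_A$ on $\{0,j,i,N\}^2$.

On a block $\{a_0+1,\dots,a_1\}$, the function $a\mapsto r_\sigma(a,b)$ has all of its zero increments first.
That is,
\[
r_\sigma(a,b)=\max\bigl(r_\sigma(a_0,b),\ r_\sigma(a_1,b)-(a_1-a)\bigr).
\]
So if $r_\sigma(a,b)\le r_A(a,b)$ holds for $a=a_0$ and $a=a_1$, then it holds in between.
Applying this in each variable in turn gives $r_\sigma\le r_A$, with equality at $(i,j)$.
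\end{proof}

\begin{theorem}\label{t:asm}
The map $A\mapsto Y_A$ is a bijection from the admissible skew ASMs of size $2n$ to the intersections of $K$-orbit closures in $\Fl$.
The multiplicity of $V_\mu$ in $R_\lambda(Y_A)$ is the number of lattice points $m\in\cQ(\lambda,\mu)$ with $\rho_m\le r_A$.
\end{theorem}

\begin{proof}
We first show that $Y_A$ is an intersection of orbit closures.
Let $j\le i$ and $k=r_A(i,j)$.
A flag satisfies the rank condition at $(i,j)$ exactly when there is an isotropic subspace $W$ of dimension $j-k$ with $W\subseteq V_j$ and $V_i\subseteq W^\perp$.
The pairs $(W,V_\bullet)$ form a bundle with irreducible fibers over an isotropic Grassmannian.
So this single condition defines an irreducible closed $K$-stable set, which is an orbit closure.

The map is injective by Lemma~\ref{l:attain}.
For surjectivity, let $Y=\bigcap_tY_{\tau_t}$, and take the pointwise maximum of the $r_\sigma$ with $Y_\sigma\subseteq Y$.
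The conditions on increments, symmetry, parity and \eqref{eq:admissible} all hold for matchings and are preserved by maxima.
So the maximum is $r_A$ for an admissible $A$.
Clearly $Y\subseteq Y_A$, and $r_A\le r_{\tau_t}$ for all $t$, so $Y=Y_A$.

For the last claim, we show that a lattice point $m\in\cQ(\lambda,\mu)$ lies in $\cQ_Y(\lambda,\mu)$ if and only if $\rho_m\le r_A$.
The forward direction is immediate from Theorem~\ref{t:MP}.
For the converse, work with $r=N$.
By Theorem~\ref{t:basis}, the ideal $I=\sum_tI(X_{\tau_t})$ is spanned by Pfaffinants, so $\init I=\sum_t\init I(X_{\tau_t})$.
This monomial ideal is squarefree, and hence $I$ is the radical ideal of $\bigcap_tX_{\tau_t}$.

Suppose $\rho_m\le r_A$, and let $m^+$ be obtained by adding $1$ to each entry $m_{i,N+1-i}$.
Pipe dreams avoid these positions, so Theorem~\ref{t:MP} gives $\rho_{m^+}\le r_{\tau_t}$ for all $t$.
Thus $\Pf_{m^+}\notin I$, and therefore $\Pf_{m^+}\notin I(X_\pi)$ for some $X_\pi\subseteq\bigcap_tX_{\tau_t}$.
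Then $r_\pi(N,N)\ge\rho_{m^+}(N,N)=N$, so $\pi$ is perfect.
We conclude that $Y_\pi\subseteq Y$ and $m\in\cQ_\pi(\lambda,\mu)$.
\end{proof}

\begin{remark}
The proof also shows that scheme-theoretic intersections of the $Y_\tau$ are reduced.
This was known from the Frobenius splittings of He and Thomsen~\cite{HT}.
\end{remark}

\section{Final remarks}\label{s:final}

\subsection{Symplectic ASMs}
The formula of Hamaker and Weigandt is a sum over a different family of skew ASMs, which they call symplectic.
Neither family contains the other, even in size $6$.
The skew ASM with $1$'s at $\{1,3\},\{2,4\},\{3,5\},\{4,6\}$ and $-1$'s at $\{3,4\}$ is symplectic but not admissible.
The one with $1$'s at $\{1,5\},\{2,3\},\{4,5\},\{3,6\}$ and $-1$'s at $\{3,5\}$ is admissible but not symplectic.

\begin{problem}
Find a version of Theorem~\ref{t:LR} in which the pieces are indexed by symplectic bumpless pipe dreams.
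\end{problem}

\subsection{The orthogonal group}
For $\mathrm{O}_N$, one should replace $-v$ by $v^{-1}$ in Proposition~\ref{p:hecke} and allow graphs to have loops.
Our argument does not carry over as written.
The loops add a further tensor factor in Corollary~\ref{c:based}, and the classes of the orbit closures are no longer multiplicity-free.

\subsection{Structure constants}
Positive rules for the Schubert structure constants of type A have recently been announced~\cite{HY,Lam}.
Theorem~\ref{t:LR} is a rule for multiplicities of representations, and it does not give the structure constants of the symplectic flag variety.
That variety is the closed orbit $Y_{w_0}$, and it appears in Theorem~\ref{t:toric} as a single face of $\Delta(\lambda)$.
It would be interesting to develop the calculus of faces from~\cite{KST} for this polytope.

\begin{thebibliography}{99}

\bibitem{AB} V.~Alexeev and M.~Brion, \emph{Toric degenerations of spherical varieties}, Selecta Math. \textbf{10} (2004).

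\bibitem{BS} H.~Bao and J.~Song, \emph{Coordinate rings on symmetric spaces}, preprint (2024).

\bibitem{BW} H.~Bao and W.~Wang, \emph{Canonical bases arising from quantum symmetric pairs}, Invent. Math. \textbf{213} (2018).

\bibitem{BLM} A.~Beilinson, G.~Lusztig and R.~MacPherson, \emph{A geometric setting for the quantum deformation of $GL_n$}, Duke Math. J. \textbf{61} (1990).

\bibitem{Br01} M.~Brion, \emph{On orbit closures of spherical subgroups in flag varieties}, Comment. Math. Helv. \textbf{76} (2001).

\bibitem{Br03} M.~Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Contemp. Math. \textbf{331} (2003).

\bibitem{Cal} P.~Caldero, \emph{Toric degenerations of Schubert varieties}, Transform. Groups \textbf{7} (2002).

\bibitem{Du} J.~Du, \emph{Canonical bases for irreducible representations of quantum $GL_n$}, Bull. London Math. Soc. \textbf{24} (1992).

\bibitem{HMP} Z.~Hamaker, E.~Marberg and B.~Pawlowski, \emph{Involution pipe dreams}, Canad. J. Math. \textbf{74} (2022).

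\bibitem{HW} Z.~Hamaker and A.~Weigandt, \emph{Symplectic bumpless pipe dreams}, arXiv:2611.34697.

\bibitem{HT} X.~He and J.~F. Thomsen, \emph{On Frobenius splitting of orbit closures of spherical subgroups in flag varieties}, Transform. Groups \textbf{17} (2012).

\bibitem{HY} R.~Hodges and H.~Yin, \emph{The weight of three flags}, arXiv:2612.45309.

\bibitem{Howe} R.~Howe, \emph{Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond}, Israel Math. Conf. Proc. \textbf{8} (1995).

\bibitem{Kas91} M.~Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. \textbf{63} (1991).

\bibitem{Kas93} M.~Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. \textbf{71} (1993).

\bibitem{KST} V.~Kiritchenko, E.~Smirnov and V.~Timorin, \emph{Schubert calculus and Gelfand--Zetlin polytopes}, Russian Math. Surveys \textbf{67} (2012).

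\bibitem{KM} M.~Kogan and E.~Miller, \emph{Toric degeneration of Schubert varieties and Gelfand--Tsetlin polytopes}, Adv. Math. \textbf{193} (2005).

\bibitem{KT} V.~Sathish Kumar and J.~Torres, \emph{The branching models of Kwon and Sundaram via flagged hives}, preprint (2024).

\bibitem{KRV} M.~S. Kushwaha, K.~N. Raghavan and S.~Viswanath, \emph{The saturation problem for refined Littlewood--Richardson coefficients}, S\'em. Lothar. Combin. \textbf{85B} (2021).

\bibitem{Kwon} J.-H. Kwon, \emph{Combinatorial extension of stable branching rules for classical groups}, Trans. Amer. Math. Soc. \textbf{370} (2018).

\bibitem{Lam} T.~Lam, \emph{A combinatorial rule for Schubert multiplication}, arXiv:2612.22673.

\bibitem{LP} T.~Lam and P.~Pylyavskyy, \emph{Temperley--Lieb pfaffinants and Schur $Q$-positivity conjectures}, Adv. Math. \textbf{218} (2008).

\bibitem{LS} A.~Lascoux and M.-P. Sch\"utzenberger, \emph{Treillis et bases des groupes de Coxeter}, Electron. J. Combin. \textbf{3} (1996).

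\bibitem{Lus} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem{LV} G.~Lusztig and D.~Vogan, \emph{Singularities of closures of $K$-orbits on flag manifolds}, Invent. Math. \textbf{71} (1983).

\bibitem{MMY} E.~Marberg, A.~H. Morales and T.~Yu, \emph{Bumpless pipe dreams for involutions and shifted plane partitions}, arXiv:2611.19371.

\bibitem{MP} E.~Marberg and B.~Pawlowski, \emph{Gr\"obner geometry for skew-symmetric matrix Schubert varieties}, Adv. Math. \textbf{405} (2022).

\bibitem{Pop} V.~L. Popov, \emph{Contractions of actions of reductive algebraic groups}, Mat. Sb. \textbf{130} (1986).

\bibitem{RS} B.~Rhoades and M.~Skandera, \emph{Kazhdan--Lusztig immanants and products of matrix minors}, J. Algebra \textbf{304} (2006).

\bibitem{RiSp} R.~W. Richardson and T.~A. Springer, \emph{The Bruhat order on symmetric varieties}, Geom. Dedicata \textbf{35} (1990).

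\bibitem{Sun} S.~Sundaram, \emph{On the combinatorics of representations of $Sp(2n,\mathbb{C})$}, Ph.D. thesis, MIT, 1986.

\bibitem{WY} B.~Wyser and A.~Yong, \emph{Polynomials for symmetric orbit closures in the flag variety}, Transform. Groups \textbf{22} (2017).

\end{thebibliography}

\end{document}
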